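\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\U}{\mathrm U}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\sym}[1]{\mathrm S_{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Sato-Tate groups of curves of large genus}
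\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove restrictions on the Sato-Tate group of the Jacobian of a curve of genus $g$ that hold over every number field and fail for general abelian varieties. If the representation of the identity component has boundedly many distinct irreducible constituents, all of bounded dimension, then the number of components is at most exponential in $g$; for abelian varieties it can exceed $g!$. If the Jacobian is $\Qbar$-isogenous to a power of a CM elliptic curve, then over a ring class field all the components come from twisting the curve. We deduce that Jacobians realize all the Sato-Tate groups of dimension $g$ only for $g\le 2$, and that they miss at least $6^{g^2/4-O(g\log g)}$ groups that occur for principally polarized abelian varieties over $\Q$.
\end{abstract}
\tableofcontents

\section{Introduction}

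To an abelian variety $A$ of dimension $g$ over a number field $k$, Serre \cite{Se12} attaches a compact subgroup $\ST(A)$ of $\USp(2g)$, its \emph{Sato-Tate group}. One starts from the Zariski closure $\mathbf G_\ell$ of the image of the $\ell$-adic representation $\rho_\ell$ of $A$, intersects it with the symplectic group of a polarization, extends scalars to $\C$, and takes a maximal compact subgroup. The Sato-Tate conjecture asserts that the normalized Frobenius classes of $A$ are equidistributed in this group. Our results hold for every choice of $\ell$ and of the embedding $\Q_\ell\hookrightarrow\C$, and they do not assume the Mumford-Tate conjecture.

The original examples are Jacobians, for which $\ST(A)$ should describe how the number of points on a curve varies with the prime. This article concerns the question of which Sato-Tate groups come from curves.

We use the following notation. A curve is smooth, projective and geometrically connected. We write $G_k$ for $\Gal(\Qbar/k)$, and $G^0$ and $\pi_0(G)$ for the identity component and the component group of a group $G$. The commutator subgroup of $G$ is $G'$, and a \emph{section} of $G$ is a quotient of a subgroup. If $\lambda$ is a polarization of $A$ defined over $k$, then $\Aut(A,\lambda)$ is the finite group of automorphisms of $A_\Qbar$ that preserve $\lambda$. Jacobians carry their canonical polarization.

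\subsection{Curves of small genus}

In dimension $2$ there are $52$ Sato-Tate groups, and each of them is realized by a curve \cite{FKRS}. Fit\'e and Sutherland \cite{FS} explain the $32$ groups with identity component $\U(1)$ by twisting. They attach to a curve $C$ a \emph{twisting Sato-Tate group}, generated by $\ST(\Jac(C))$ and $\Aut(C_\Qbar)$, which contains the Sato-Tate group of every twist of $C$. For suitable models of $y^2=x^5-x$ and $y^2=x^6+1$, whose Jacobians are $\Q$-isogenous to squares of elliptic curves, they obtain in this way the two maximal groups among the $32$.

Twists of the Fermat and Klein quartics are treated in \cite{FLS}. The Sato-Tate groups of abelian threefolds are the subject of \cite{FKS}, where realizations by Jacobians are also discussed.

In arbitrary dimension, the known bounds concern all abelian varieties. The Galois group of the field of definition of the endomorphisms of $A$ is a quotient of $\pi_0(\ST(A))$, and its order was bounded by Silverberg \cite{Sil}, by Guralnick and Kedlaya \cite{GK}, and by R\'emond \cite{Rem}. For large $g$ the maximal order is $2\cdot 6^{g-1}g!$, attained by a twist of a power of a CM elliptic curve \cite{Rem}. We show that Jacobians of this kind stay far below that bound.

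\subsection{Main results}

\begin{definition}
For a compact subgroup $G$ of $\USp(2g)$, let $s(G)$ be the number of isomorphism classes of irreducible constituents of $\C^{2g}$ as a representation of $G^0$, and let $u(G)$ be the largest of their dimensions. Let $G^+$ be the centralizer of $G^0$ in $G$.
\end{definition}

For example, $u(\ST(A))=1$ exactly when $A_\Qbar$ is of CM type. If $A_\Qbar$ is isogenous to a power of a CM elliptic curve, then moreover $s(\ST(A))=2$.

\begin{theorem}\label{theorem: main}
Let $C$ be a curve of genus $g\ge2$ over a number field $k$, with Jacobian $J$, and let $G=\ST(J)$.
\begin{enumerate}[\rm (i)]
\item We have
$$|\pi_0(G)|\le s(G)!\cdot c^{\,g},$$
where $c$ depends only on $u(G)$.
\item Suppose that $G^0$ is commutative, of dimension $r$. Then $(G^+)'$ is isomorphic to a subgroup of $\Aut(C_\Qbar)\times\{\pm1\}$, and $G$ has a commutative normal subgroup of index at most
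$$3^{r^2}(672g^3)^{\log_2(168g)}.$$
\item Suppose that $J_\Qbar$ is isogenous to a power of a CM elliptic curve. Let $\OO$ be the center of $\End(J_\Qbar)$, with class number $h(\OO)$ and ring class field $H$. Then $C_{kH}$ is a twist of a curve whose Jacobian is $kH$-isogenous to a power of an elliptic curve over $kH$. Furthermore,
$$|\pi_0(G)|\le 168(g-1)\,h(\OO).$$
\end{enumerate}
\end{theorem}

Statement (iii) says that the situation studied in \cite{FS} is, over a ring class field, the only one that occurs in any genus. Its inequality is an equality for a twist of the Klein quartic (Example \ref{example: Klein}).

\begin{theorem}\label{theorem: missing}
For every $g\ge3$ there is a principally polarized abelian variety of dimension $g$ over $\Q$ whose Sato-Tate group does not occur for the Jacobian of any curve of genus $g$ over any number field. As $g\to\infty$, the number of conjugacy classes of such groups is at least $6^{g^2/4-O(g\log g)}$.
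\end{theorem}

The groups used for Theorem \ref{theorem: missing} have identity component $\U(1)$. The same failure occurs for the identity component of any Sato-Tate group, once it is embedded with large multiplicity (Corollary \ref{corollary: every}).

Hurwitz's bound does not give these results directly. The Sato-Tate group is an isogeny invariant, and a curve without automorphisms may well have a disconnected Sato-Tate group. The link is Proposition \ref{proposition: commutators}: certain \emph{commutators} of Galois elements act on all the Tate modules as one and the same automorphism of the polarized abelian variety.

That proposition uses the factorization of $\rho_\ell$ into a finite projective part and a part commuting with the endomorphisms. This factorization underlies Ribet's theory of $\Q$-curves \cite{Rib} and the tensor decompositions of Fit\'e and Guitart \cite{FG22}. The role of class groups for powers of CM elliptic curves appears in \cite{FG18}. The use of structure theorems for finite linear groups at all primes simultaneously follows Serre \cite{Se13}.

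We prove assertions (ii), (i) and (iii) of Theorem \ref{theorem: main} in \S\ref{section: commutators}, \S\ref{section: components} and \S\ref{section: powers}, respectively, and Theorem \ref{theorem: missing} in \S\ref{section: examples}.

\subsection{What is not proved}

These results fall short of the central problems of the subject. We prove no new case of the Sato-Tate or the Mumford-Tate conjecture. Nor do we classify the Sato-Tate groups of curves: our conditions are only necessary. In particular, we do not decide whether powers of elliptic curves are isogenous to Jacobians in arbitrarily large genus, which is part of a question of Ekedahl and Serre \cite{ES}. We do not know the true growth of $|\pi_0(G)|$ for curves, although Proposition \ref{proposition: superpolynomial} shows that it is faster than polynomial.

\section{Commutators and automorphisms}\label{section: commutators}

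In this section and the next, $(A,\lambda)$ is a polarized abelian variety of dimension $g$ over $k$, and $G=\ST(A)$. Put $s=s(G)$ and $u=u(G)$. Let $T_\ell$ be the Tate module of $A$ and $V_\ell=T_\ell\otimes\Q_\ell$. Let $D=\End(A_\Qbar)\otimes\Q$, let $Z$ be its center, and let $R_\ell$ be the commutant of $D$ in $\End(V_\ell)$. The center of $R_\ell$ is $Z\otimes\Q_\ell$.

We rely on the following known facts.
\begin{enumerate}[(a)]
\item The group $\mathbf G_\ell^0$ is reductive with commutant $D\otimes\Q_\ell$ \cite{Fal}, and it contains the homotheties \cite{Bog}. Hence $G^0$ spans the algebra $R_\ell\otimes\C$.
\item The kernel of the surjection $G_k\to\pi_0(\mathbf G_\ell)$ is independent of $\ell$ \cite{Se81}, and $\pi_0(\mathbf G_\ell)\simeq\pi_0(G)$; see \cite[\S3]{BK}.
\item If $A=\Jac(C)$ and $g\ge2$, then $\Aut(A,\lambda)$ equals $\Aut(C_\Qbar)$ when $C$ is hyperelliptic, and $\Aut(C_\Qbar)\times\{\pm1\}$ otherwise \cite{Se01}. By Hurwitz's bound,
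\begin{equation}\label{equation: Hurwitz}
|\Aut(A,\lambda)|\le168(g-1).
\end{equation}
\end{enumerate}

As a $D$-module, $V_\ell$ is $H_1(A(\C),\Q)\otimes\Q_\ell$. Together with (a), this shows that for every $\ell$ we have
\begin{equation}\label{equation: R}
R_\ell\otimes\Qbar_\ell\simeq\prod_{j=1}^s\mathrm M_{u_j}(\Qbar_\ell),\qquad u_j\le u.
\end{equation}
In particular $\dim_\Q Z=s$. Let $k_1$ be the smallest extension of $k$ over which all the elements of $Z$ are defined. The group $\Gal(k_1/k)$ permutes faithfully the $s$ homomorphisms $Z\to\C$, so
\begin{equation}\label{equation: k1}
[k_1:k]\le s!\,.
\end{equation}

Conjugation by $\rho_\ell(G_{k_1})$ preserves $R_\ell$ and fixes its center. It therefore preserves each factor of (\ref{equation: R}), and gives continuous representations
$$\kappa_{\ell,j}\colon G_{k_1}\longrightarrow\GL_{u_j^2}(\Qbar_\ell),$$
each defined over a finite extension of $\Q_\ell$.

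\begin{definition}
Let $\Delta\subseteq G_{k_1}$ be the intersection of the kernels of the $\kappa_{\ell,j}$, taken over all $\ell$ and $j$.
\end{definition}

\begin{proposition}\label{proposition: commutators}
For any $\sigma,\tau\in\Delta$ there exists $\alpha\in\Aut(A,\lambda)$ such that $\rho_\ell(\sigma\tau\sigma^{-1}\tau^{-1})=\alpha$ for every prime $\ell$.
\end{proposition}

\begin{proof}
The element $\sigma$ acts on the semisimple algebra $D$ and fixes its center. By the Skolem-Noether theorem there is $d_\sigma\in D^*$ such that ${}^\sigma x=d_\sigma xd_\sigma^{-1}$ for all $x\in D$. On $V_\ell$ we also have ${}^\sigma x=\rho_\ell(\sigma)x\rho_\ell(\sigma)^{-1}$. Thus
$$z_{\sigma,\ell}:=d_\sigma^{-1}\rho_\ell(\sigma)$$
lies in $R_\ell$. Both $d_\sigma$ and $\rho_\ell(\sigma)$ commute with $R_\ell$, the latter because $\sigma\in\Delta$. So $z_{\sigma,\ell}\in Z\otimes\Q_\ell$, and the same holds for $\tau$.

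The central factors cancel in the commutator, which leaves
$$\rho_\ell(\sigma\tau\sigma^{-1}\tau^{-1})=d_\sigma d_\tau d_\sigma^{-1}d_\tau^{-1}=:\alpha.$$
The element $\alpha\in D^*$ does not depend on $\ell$. It satisfies $\alpha T_\ell=T_\ell$ for every $\ell$, so it is an automorphism of $A_\Qbar$. Being a commutator of symplectic similitudes, it preserves the Weil pairing of $\lambda$, and hence $\lambda$.
\end{proof}

\begin{corollary}\label{corollary: torus}
If $G^0$ is commutative, then $(G^+)'\subseteq\Aut(A,\lambda)$.
\end{corollary}

\begin{proof}
Here $u=1$, so $R_\ell=Z\otimes\Q_\ell$ and $\Delta=G_{k_1}$. Let $\mathbf H$ be the Zariski closure of $\rho_\ell(G_{k_1})$. Since $\Aut(A,\lambda)$ is finite, Proposition \ref{proposition: commutators} implies that it contains all the commutators of $\mathbf H(\C)$.

The group $\mathbf G_\ell$ is a finite union of cosets $\rho_\ell(\sigma)\mathbf H$, and such a coset acts on $Z$ as $\sigma$ does. Thus $\mathbf H$ is the centralizer of $Z$ in $\mathbf G_\ell$. By (a), the elements of $G^+$ commute with $Z$, and so $G^+\subseteq\mathbf H(\C)$.
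\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}(ii)]
The first claim follows from Corollary \ref{corollary: torus} and (c). For the second, put $N=(G^+)'$ and $n=|N|$, so that $n\le168g$.

The finite group $G/G^+$ acts faithfully on the character lattice $\Z^r$ of $G^0$. It therefore embeds in $\GL_r(\F_3)$, and $[G:G^+]\le3^{r^2}$. Let $Y$ be the centralizer of $N$ in $G^+$. Since $N$ is generated by at most $\log_2n$ elements,
$$[G^+:Y]\le|\Aut(N)|\le n^{\log_2n}.$$

The group $Y'$ lies in $N$, so it is central in $Y$. Choose irreducible constituents $\varrho_1,\dots,\varrho_t$ of the representation of $Y$ on $\C^{2g}$, each of which reduces the common kernel of the previous ones on $Y'$, until this kernel is trivial. Then $t\le\log_2n$.

For $y\in Y$, the operator $\varrho_i(y)$ is an eigenvector for the conjugation action of $Y$, because commutators act as scalars. By Schur's lemma, two such operators have the same eigencharacter only if they are proportional. Eigenvectors with distinct characters are linearly independent, so $\varrho_i(Y)$ has at most $(2g)^2$ elements modulo scalars. If $\varrho_i(y)$ is scalar for every $i$, then the commutators of $y$ with $Y$ are killed by every $\varrho_i$, and $y$ is central. The center of $Y$ thus has index at most $(4g^2)^t$ in $Y$. It is normal in $G$, of index at most $3^{r^2}(4g^2n)^{\log_2n}$.
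\end{proof}

\section{The number of components}\label{section: components}

When $u>1$ the group $\Delta$ can have infinite index in $G_{k_1}$, and we must bound the part of $\pi_0(G)$ that is seen by the $\kappa_{\ell,j}$. We use two results on finite linear groups.

\begin{theorem}[\cite{Pal}, \cite{Wol}]\label{theorem: PW}
A solvable group that acts faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~0.2]{LP}}]\label{theorem: LP}
For every $m$ there is a constant $\mathcal J(m)$ with the following property. A finite subgroup $X$ of $\GL_m(\overline\F_\ell)$, for any $\ell$, has normal subgroups $X_2\subseteq X_1$ such that $X_2$ is solvable, $X_1/X_2$ is a (possibly empty) direct product of simple groups of Lie type in characteristic $\ell$, and $[X:X_1]\le\mathcal J(m)$.
\end{theorem}

We also recall a consequence of the order formulas: a simple group of Lie type in characteristic $\ell$ has order at most the cube of the order of its Sylow $\ell$-subgroups.

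\begin{lemma}\label{lemma: solvable}
The following hold.
\begin{enumerate}[\rm (i)]
\item A Sylow $p$-subgroup of $\pi_0(G)$ has order at most $32^g$, and at most $3^{3g/2}$ if $p$ is odd.
\item A solvable section of $\pi_0(G)$ has order at most $3^{6g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b), for every $\ell$ the group $\pi_0(G)$ is a section of $\GL_{2g}(\Z/\ell^n\Z)$ for some $n$. If $\ell\ne p$, the order of a Sylow $p$-subgroup thus divides $|\GL_{2g}(\F_\ell)|$. We now use Minkowski's argument. For odd $p$, choose $\ell$ to be a primitive root modulo $p^2$, and put $a=\lfloor 2g/(p-1)\rfloor$. The exponent of $p$ in $|\GL_{2g}(\F_\ell)|$ is
$$a+v_p(a!)\le 2gp/(p-1)^2,$$
and $p^{p/(p-1)^2}\le3^{3/4}$. For $p=2$, choose $\ell=3$; the exponent is then $4g+v_2(g!)\le5g$. This proves (i).

Let $S$ be a solvable section, and let $\tilde S$ be a subgroup of $\GL_{2g}(\Z/3^n\Z)$ of least order that surjects onto $S$. The kernel of the surjection lies in the Frattini subgroup of $\tilde S$, so it is nilpotent and $\tilde S$ is solvable. The kernel of the action of $\tilde S$ on the semisimplification of $\F_3^{2g}$ is a $3$-group, and by Theorem \ref{theorem: PW} its index is at most $3^{9g/2}$. By (i), its image in $S$ has order at most $3^{3g/2}$. This proves (ii).
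\end{proof}

\begin{proposition}\label{proposition: bound}
For every polarized abelian variety $(A,\lambda)$ we have
$$|\pi_0(G)|\le s!\cdot|\Aut(A,\lambda)|\cdot\bigl(3^{18}\cdot32^{\mathcal J(u^2)}\bigr)^g.$$
\end{proposition}

\begin{proof}
Let $\Gamma$ and $\Gamma_3$ be the images of $G_{k_1}$ and $\Delta$ in $\pi_0(G)$. The map to $\pi_0(G)$ factors through $\rho_\ell$, so Proposition \ref{proposition: commutators} gives
\begin{equation}\label{equation: bottom}
|\Gamma_3'|\le|\Aut(A,\lambda)|.
\end{equation}

By compactness we can choose finitely many of the $\kappa_{\ell,j}$, say $\kappa_1,\dots,\kappa_t$, whose common kernel $\Delta_3$ already has image $\Gamma_3$. Each $\kappa_i$ preserves a lattice. Its reduction $\bar\kappa_i$ has as image a finite subgroup $X_i$ of $\GL_{u^2}(\overline\F_{\ell_i})$, and the kernel of reduction is a pro-$\ell_i$ group. Let $X_{i,2}\subseteq X_{i,1}$ be the subgroups given by Theorem \ref{theorem: LP}. For $a=1,2$, put
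$$\Delta_a=\bigcap_{i=1}^t\bar\kappa_i^{-1}(X_{i,a}),$$
and let $\Gamma_a$ be the image of $\Delta_a$ in $\Gamma$. We obtain normal subgroups
$$\Gamma_3'\subseteq\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1\subseteq\Gamma.$$

The group $G_{k_1}/\Delta_1$ embeds in $\prod_iX_i/X_{i,1}$, so the primes that divide its order are at most $\mathcal J(u^2)$. By Lemma \ref{lemma: solvable}(i),
\begin{equation}\label{equation: top}
[\Gamma:\Gamma_1]\le32^{g\mathcal J(u^2)}.
\end{equation}

The group $\Delta_1/\Delta_2$ embeds in $\prod_iX_{i,1}/X_{i,2}$. Its image in the $i$th factor is normal, because $\Delta_1$ is normal in $G_{k_1}$ and $G_{k_1}$ surjects onto $X_i$. That image is therefore a product of some of the simple factors. A subdirect product of nonabelian simple groups is isomorphic to the direct product of some of them. Hence $\Delta_1/\Delta_2$, and its quotient $\Gamma_1/\Gamma_2$, are direct products of simple groups of Lie type.

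In each simple factor of $\Gamma_1/\Gamma_2$ choose a Sylow subgroup for the defining characteristic, and let $P$ be their product. Then $P$ is nilpotent and $[\Gamma_1:\Gamma_2]\le|P|^3$. The group $\Gamma_2/\Gamma_3'$ is solvable, since $\Delta_2/\Delta_3$ is prosolvable. So the preimage of $P$ in $\Gamma_1/\Gamma_3'$ is a solvable section of $\pi_0(G)$, and Lemma \ref{lemma: solvable}(ii) gives $|P|\cdot[\Gamma_2:\Gamma_3']\le3^{6g}$. Consequently
\begin{equation}\label{equation: middle}
[\Gamma_1:\Gamma_3']\le3^{18g}.
\end{equation}
Now multiply (\ref{equation: k1}), (\ref{equation: bottom}), (\ref{equation: top}) and (\ref{equation: middle}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}(i)]
For $g\ge2$ we have $168(g-1)\le13^g$. By Proposition \ref{proposition: bound} and (\ref{equation: Hurwitz}), we may take $c=13\cdot3^{18}\cdot32^{\mathcal J(u^2)}$.
\end{proof}

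\section{Powers of CM elliptic curves}\label{section: powers}

Let $E$ be an elliptic curve over a number field $F$, with CM by an order in $M$, all of whose endomorphisms are defined over $F$. Let $A$ be an abelian variety over $F$ with $A_\Qbar$ isogenous to $E_\Qbar^g$. Then
$$W=\Hom(E_\Qbar,A_\Qbar)\otimes\Q$$
is an $M$-vector space of dimension $g$, and $\End(A_\Qbar)\otimes\Q=\End_M(W)$. Let $\theta$ be the representation of $G_F$ on $W$; it is $M$-linear and has finite image. Let $\chi_\ell\colon G_F\to(M\otimes\Q_\ell)^*$ be the character that gives the action on $V_\ell(E)$. As in \cite[\S3]{FS}, the isomorphism $V_\ell(A)\simeq W\otimes_MV_\ell(E)$ gives
\begin{equation}\label{equation: tensor}
\rho_\ell(\sigma)=\theta(\sigma)\chi_\ell(\sigma).
\end{equation}
Since $\chi_\ell(\ker\theta)$ is open in the units of $M\otimes\Q_\ell$, we get
\begin{equation}\label{equation: ST power}
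\ST(A)=\U(1)\cdot\theta(G_F)\subseteq\U(g)\subseteq\USp(2g).
\end{equation}

In general $\theta(\sigma)$ is only a quasi-isogeny of $A$. It becomes an automorphism when $E$ is chosen correctly within its $\Qbar$-isogeny class.

\begin{lemma}\label{lemma: integral}
Suppose that $\End(E)$ equals the center $\OO$ of $\End(A_\Qbar)$. Then $\theta$ takes values in $\Aut(A,\lambda)$ for every polarization $\lambda$ of $A$ over $F$.
\end{lemma}

\begin{proof}
The character $\chi_\ell$ takes values in $(\OO\otimes\Z_\ell)^*$, which preserves $T_\ell(A)$. By (\ref{equation: tensor}), we have $\theta(\sigma)T_\ell(A)=T_\ell(A)$ for every $\ell$, so $\theta(\sigma)$ is an automorphism.

The Rosati involution induces complex conjugation on $M$. Thus $\chi_\ell(\sigma)$ acts on $V_\ell(A)$ as a similitude with multiplier $\chi_\ell(\sigma)\overline{\chi_\ell(\sigma)}$. This is the determinant of $\sigma$ on $V_\ell(E)$, that is, the value of the cyclotomic character. The multiplier of $\rho_\ell(\sigma)$ is the same, so $\theta(\sigma)$ preserves $\lambda$.
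\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}(iii)]
Put $F=kH$. By the theory of complex multiplication, there is an elliptic curve $E$ over $F$ with $\End(E)=\End(E_\Qbar)=\OO$. Apply Lemma \ref{lemma: integral} to $J_F$. By (c) we may write $\theta=\theta_0\,\varepsilon$, where
$$\theta_0\colon G_F\to\Aut(C_\Qbar),\qquad\varepsilon\colon G_F\to\{\pm1\}$$
are homomorphisms, and $\varepsilon$ is taken to be trivial if $C$ is hyperelliptic.

An element $\sigma\in G_F$ acts on $\End_M(W)$, and so on $\Aut(C_\Qbar)$, as conjugation by $\theta_0(\sigma)$. Hence $\xi(\sigma)=\theta_0(\sigma)^{-1}$ is a cocycle:
$$\xi(\sigma)\cdot{}^\sigma\xi(\tau)=\theta_0(\tau)^{-1}\theta_0(\sigma)^{-1}=\xi(\sigma\tau).$$
Let $C_0$ be the twist of $C_F$ by $\xi$. The group $G_F$ acts on $\Hom(E_\Qbar,\Jac(C_0)_\Qbar)$ through $\xi\theta=\varepsilon$. So $\Jac(C_0)$ is $F$-isogenous to the $g$th power of the quadratic twist of $E$ by $\varepsilon$, which is the first claim.

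By (\ref{equation: ST power}), and because $-1\in\U(1)$, the group $\ST(J_F)$ has at most $|\Aut(J,\lambda)|/2$ components. As $[F:k]\le2h(\OO)$, we conclude that
$$|\pi_0(G)|\le h(\OO)\cdot|\Aut(J,\lambda)|\le168(g-1)h(\OO).\qedhere$$
\end{proof}

\begin{example}\label{example: Klein}
{\rm For the Klein quartic, $g=3$ and $\OO$ is the ring of integers of $\Q(\sqrt{-7})$, so the bound is $336$. A twist over $\Q$ whose Sato-Tate group has $336$ components is given in \cite{FLS}.}
\end{example}

\section{Groups that do not come from curves}\label{section: examples}

\subsection{Sextic twists}

Let $M=\Q(\sqrt{-3})$, and let $E_d$ denote the elliptic curve $y^2=x^3+d$. Over a field containing $M$ and $d$, the Galois group acts on the homomorphisms from $E_1$ to $E_d$ through the character
$$\psi_d(\sigma)=\sigma(\sqrt[6]d)/\sqrt[6]d\in\mu_6=\Aut(E_{1,\Qbar}).$$
Let $\mathcal W_m=\mu_6\wr\sym m$ be the group of monomial $m\times m$ matrices with nonzero entries in $\mu_6$. For $m\ge2$ its abelianization has order $12$, so
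$$|\mathcal W_m'|=6^{m-1}m!/2.$$

\begin{lemma}\label{lemma: realization}
Let $3\le m\le g$, and let $X$ be a subgroup of $\mu_6^{g-m}$. There is a principally polarized abelian variety of dimension $g$ over $\Q$ whose Sato-Tate group $G_X$ has identity component $\U(1)$ and satisfies
$$G_X^+=\U(1)\cdot(\mathcal W_m\times X)\subseteq\U(g).$$
\end{lemma}

\begin{proof}
By Hilbert's irreducibility theorem, applied to the generic polynomial, there is $f\in\Q[x]$ of degree $m$ such that $f(x^6)$ has Galois group $\mathcal W_m$ over $M$. Let $\delta$ be a root of $f$.

Fix a generator $\zeta$ of $\mu_6$, and write generators of $X$ as $(\zeta^{a_{ij}})_i$ for $j=1,\dots,t$. Choose distinct primes $p_1,\dots,p_t\ge5$ that are unramified in the splitting field of $f(x^6)$, and put $d_i=\prod_jp_j^{a_{ij}}$. The abelian variety
$$A=\Res_{\Q(\delta)/\Q}(E_\delta)\times\prod_{i=1}^{g-m}E_{d_i}$$
is principally polarized. With $E=E_1$ and $F=M$, the representation $\theta$ of \S\ref{section: powers} is the sum of the $\psi_{d_i}$ and of the representation induced from $\psi_\delta$, whose image is $\mathcal W_m$. An inertia group above $p_j$ acts trivially in the induced representation, and its image is generated by the $j$th generator of $X$. Hence $\theta(G_M)=\mathcal W_m\times X$.

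By (\ref{equation: ST power}), $\ST(A_M)$ is the displayed group. The other elements of $\ST(A)$ act on $M$ by complex conjugation, so they do not centralize $\U(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: missing}]
We have $(G_X^+)'\simeq\mathcal W_m'$. If $G_X$ is the Sato-Tate group of the Jacobian of a curve $C$ of genus $g$, then Theorem \ref{theorem: main}(ii) embeds $\mathcal W_m'$ in $\Aut(C_\Qbar)\times\{\pm1\}$.

For $g=3$ take $m=3$. Then $|\mathcal W_3'|=108$, so $C_\Qbar$ has a group of automorphisms of order $27$. The Riemann-Hurwitz formula reads
$$4=27\Bigl(2g_0-2+\sum_i(1-1/e_i)\Bigr),$$
where the $e_i$ are powers of $3$. The least positive value of the expression in parentheses is $2/9$, attained for $g_0=0$ and $(e_i)=(3,3,9)$. This is a contradiction.

For $g\ge4$, let $m$ be the least integer with $6^{m-1}m!/2>168(g-1)$. Then $3\le m\le g$ and $m=O(\log g)$. By (\ref{equation: Hurwitz}), none of the groups $G_X$ comes from a curve.

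It remains to count these groups for large $g$. Put $n=g-m-1$, and consider only the subgroups $X$ that contain the diagonal copy of $\mu_6$. They correspond to the subgroups of $\F_2^n\times\F_3^n$, of which there are at least $6^{\lfloor n^2/4\rfloor}$. For such an $X$, the center of $G_X^+$ is the diagonal group $\U(1)\cdot(1\times X)$, and it determines $X$.

An element of $\USp(2g)$ that conjugates $G_X$ to $G_{\tilde X}$ preserves or interchanges the two eigenspaces of $\U(1)$. The centers of $G_X^+$ and $G_{\tilde X}^+$ are stable under complex conjugation, so in either case they are conjugate in $\U(g)$. Conjugate diagonal subgroups are conjugate by a permutation matrix. Each conjugacy class therefore contains at most $g!$ of the groups $G_X$, and the number of classes is at least
$$6^{\lfloor n^2/4\rfloor}/g!=6^{g^2/4-O(g\log g)}.\qedhere$$
\end{proof}

\subsection{Additional remarks}

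The obstruction is not special to complex multiplication.

\begin{corollary}\label{corollary: every}
Let $B$ be a nonzero abelian variety over $k$. For all sufficiently large $n$, and every extension $L/k$ of degree $n$ whose Galois closure has group $\sym n$, the Sato-Tate group of $\Res_{L/k}(B_L)$ is not conjugate to that of a Jacobian over any number field.
\end{corollary}

\begin{proof}
The identity component is $\ST(B)^0$, embedded diagonally, so $s$ and $u$ are independent of $n$. The ring of geometric endomorphisms contains $\mathrm M_n(\Z)$, on which $G_k$ acts through a faithful action of $\sym n$. There are thus at least $n!$ components. For large $n$ this exceeds the bound $s!\,c^{\,n\dim B}$ of Theorem \ref{theorem: main}(i).
\end{proof}

Hurwitz's bound might suggest that the Sato-Tate group of a Jacobian always has polynomially many components. The classical intersections of diagonal quadrics show that this is false.

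\begin{proposition}\label{proposition: superpolynomial}
For every $n\ge5$ there is a curve over $\Q$ of genus $1+2^{n-3}(n-4)$ whose Jacobian has a Sato-Tate group with at least $n!$ components.
\end{proposition}

\begin{proof}
Let $L=\Q(\beta)$ have degree $n$ and Galois closure with group $\sym n$. Let $C$ be the normalization of the curve in the projective space of $L$ defined by the condition that $z^2$ lie in the span of $1$ and $\beta$. Over $\Qbar$ it is given by $z_i^2=x+\beta_iy$, where the $\beta_i$ are the conjugates of $\beta$. This is a connected Galois cover of the line, with group $\{\pm1\}^n/\{\pm1\}$ and $n$ branch points of index $2$, which gives the genus.

The group $G_\Q$ acts on these automorphisms through a faithful action of $\sym n$. Since $\Aut(C_\Qbar)$ embeds in $\End(\Jac(C)_\Qbar)$, it follows that $\sym n$ is a quotient of the component group.
\end{proof}

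\end{document}
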